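\documentclass{amsart}

\usepackage{amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Bounding local contact homology by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of the theorem of Hryniewicz and Macarini that the isolated iterates of a closed Reeb orbit have local contact homology of uniformly bounded rank. The proof deforms the contact form to an explicit model and counts the closed orbits of that model. It uses neither Floer homology nor the persistence theorem of Ginzburg and G\"urel.
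\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A variational count of closed orbits sees each orbit once for every iterate. Gromoll and Meyer~\cite{GM} overcame this for closed geodesics by showing that the iterates of one geodesic carry a bounded amount of local homology. Shub and Sullivan~\cite{SS} proved a parallel statement for the fixed point index, and Ginzburg and G\"urel~\cite{GG} proved one for local Floer homology.

For Reeb flows, Hryniewicz and Macarini~\cite{HM} localized the contact homology of~\cite{EGH} at an isolated orbit and established the corresponding bound. Their multiplicity results and resonance relations rest on it. The aim of this note is to prove that bound by a more elementary route.

\subsection{Main result}

Let $\alpha$ be a contact form on a manifold $N^{2n-1}$. A closed Reeb orbit is a pair $\gamma=(x,T)$, with $x$ a $T$-periodic Reeb trajectory, and its iterates are $\gamma^j=(x,jT)$. It is isolated if no other closed orbits accumulate on it in $C^\infty(S^1,N)/S^1$. In that case it has a local contact homology $HC_*(\alpha,\gamma)$, recalled in \S~\ref{ss:lch}. We write $\dim HC$ for the sum of the dimensions over all degrees.

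\begin{theorem}[Hryniewicz--Macarini]\label{main}
If all iterates of a closed Reeb orbit $\gamma$ are isolated, then there is $B>0$ such that $\dim HC(\alpha,\gamma^j)<B$ for all $j\in\N$. In particular, $\dim HC_l(\alpha,\gamma^j)<B$ for all $j\in\N$ and $l\in\Z$.
\end{theorem}

The proof in~\cite{HM} has two parts. The first compares $HC(\alpha,\gamma^j)$ with the local Floer homology of the iterated return map. It passes through stable Hamiltonian structures and studies how a cyclic group acts on coherent orientations. The second is the persistence theorem of~\cite{GG}. That theorem needs a splitting of the return map, a K\"unneth formula, generating functions, and the identification of local Floer homology with local Morse homology.

None of these tools is used here. We need only that local contact homology is computed by a complex generated by closed orbits, whose differential counts cylinders. Gradings and orientation signs are never computed.

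Here is the idea. Let $A$ be the linearized return map. Only finitely many spaces $V=\ker(A^j-I)$ occur. For each of them, $\alpha$ can be deformed to a model form $\alpha_f$, built from a germ $f$ on $V$ with an isolated critical point at $0$. Extend $f$, once and for all, to a function which equals $|v|^2$ far from $0$ and has $k$ further critical points, all nondegenerate. A very small copy of this extension fits inside an arbitrarily small perturbation of the flat minimum $e^{-1/|v|^2}$. So $\gamma^j$, together with at most $k$ nondegenerate orbits, bifurcates from an orbit whose local homology has rank at most $1$. This gives $\dim HC(\alpha,\gamma^j)\leq 3k+1$. The size of the copy depends on $j$, but $k$ does not.

From~\cite{HM} we take only the definition of $HC$, including its independence of choices, without which Theorem~\ref{main} has no meaning. For multiply covered orbits that definition presupposes transversality, and the theorem in~\cite{HM} is conditional for this reason. We keep the same standing hypothesis and apply it to every contact form that appears; see Remark~\ref{rmk:cover}. We do not address the foundations.

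\vskip .2cm

\noindent {\bf Organization of the paper.} Section~\ref{s:prelim} fixes coordinates and recalls the definition. Section~\ref{s:perturb} contains a Morse inequality for bifurcating orbits. In Section~\ref{s:models} we locate closed orbits by an elementary estimate and introduce the models. The theorem is proved in Section~\ref{s:estimate}. Appendix~\ref{app} supplies the one compactness statement that we need.

\vskip .2cm

\noindent {\bf Note 1.} McLean~\cite{McL} proved an analogue of Theorem~\ref{main} in symplectic homology, also by way of~\cite{GG}. Hein, Hryniewicz and Macarini~\cite{HHM} defined a finite-dimensional substitute for $HC$ using discrete action functionals and proved an unconditional persistence theorem for it. They defer its identification with $HC$ to later work. Persistence theorems give isomorphisms, whereas our argument gives only the bound.

\vskip .2cm

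\noindent {\bf Note 2.} Several ingredients are classical, although we prove them. Sorting iterates by their null spaces is the idea of~\cite{GM}. Lemma~\ref{orbits} is a variant of the arguments for persistence of isolation in~\cite{SS,CMY,GG}. Lemma~\ref{coords} is a Lyapunov--Schmidt reduction in the style of Moser~\cite{Mo} and Weinstein~\cite{We}. Our models have the shape of the normal form in~\cite[Section~5]{HM}. The appendix is Hofer's bubbling-off argument~\cite{Ho}, which is used in a similar way in~\cite[Sections~3 and~7]{HM}. The step we have not seen elsewhere is the insertion of a fixed Morse extension into a flat minimum.

\section{Preliminaries}\label{s:prelim}

\subsection{Tubes}\label{ss:tubes}

Until \S~\ref{ss:proof}, $\gamma=(x,T)$ is a prime closed orbit of the Reeb flow $\phi_t$ of $\alpha$. Put $\xi=\ker\alpha$, $W=\xi_{x(0)}$, $\omega_0=d\alpha|_W$ and $A=d\phi_T|_W$. The map $A$ preserves $\omega_0$. Consider the vector bundle over $\R/\Z$ given by
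\[
E=(\R\times W)/\tau,\qquad \tau(t,z)=(t+1,A^{-1}z).
\]
The map $(t,z)\mapsto d\phi_{tT}\,z$ identifies $E$ with $\xi|_\gamma$. Composing with an exponential map, we identify a neighborhood of $\gamma$ with a neighborhood of the zero section, which we call the \emph{core}. We regard objects on $E$ as $\tau$-invariant objects on $\R\times W$. In these coordinates the linearized flow along the core is the identity on $W$.

Fix a bundle metric $\langle\cdot,\cdot\rangle_t$ on $E$. A \emph{tube} is a closed disk bundle $K\subset E$, and the \emph{degree} of a loop is the integral of $dt$ over it. Our tubes are always so thin that the Reeb vector fields under consideration satisfy $dt(R)>0$. By the Arzel\`a--Ascoli theorem, if $\beta_\nu\to\beta$ in $C^\infty$, then any sequence of closed $\beta_\nu$-orbits of degree $j$ in $K$ has a subsequence converging to a closed $\beta$-orbit of degree $j$ in $K$.

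We call $K$ \emph{$j$-isolating} for $\beta$ if the $j$-fold core $\gamma^j$ is a closed $\beta$-orbit and is the only one of degree $j$ in $K$.

\subsection{Local contact homology}\label{ss:lch}

We recall the definition from~\cite[Section~4]{HM}. Fix $j$. Let $\J(\beta)$ be the set of $\R$-invariant almost complex structures on $\R\times K$ which send $\partial_a$ to the Reeb vector field of $\beta$ and restrict to a $d\beta$-compatible structure on $\ker\beta$. Here $a$ is the $\R$-coordinate.

A pair $(\beta',J')$ with $J'\in\J(\beta')$ is \emph{regular} if the closed $\beta'$-orbits of degree $j$ in $K$ are nondegenerate and the finite-energy cylinders in $\R\times K$ joining them are cut out transversally. Let $C(\beta',K)$ be the $\Q$-vector space with basis the good orbits among these; which orbits are good will not matter. The matrix entry of the differential $d$ between two generators is a count, with signs and weights, of the rigid cylinders in $\R\times K$ joining them.

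It is part of the standing hypothesis of~\cite{HM} that regular pairs can be obtained by arbitrarily small perturbations. The definition then reads as follows.

\begin{definition}\label{def:lch}
Let $K$ be $j$-isolating for $\beta$, and let $J\in\J(\beta)$. Then $HC(\beta,\gamma^j)$ is the homology of $(C(\beta',K),d)$ for any regular pair $(\beta',J')$ sufficiently $C^\infty$-close to $(\beta,J)$. It depends only on the germ of $\beta$ along $\gamma$.
\end{definition}

\subsection{Invariant Morse functions}

We use Wasserman's density theorem~\cite[Lemma~4.8]{Wa}, see also~\cite{BL}: if a finite group acts smoothly on a closed manifold, then invariant Morse functions are $C^1$-dense among invariant smooth functions.

\begin{lemma}\label{extension}
Let a finite group act orthogonally on a Euclidean space $V$, and let $f$ be an invariant smooth germ with an isolated critical point at $0$. There is an invariant smooth function $G:V\to\R$ which equals $f$ near $0$, equals $|v|^2$ for $|v|\geq1$, and has finitely many nonzero critical points, all nondegenerate.
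\end{lemma}

\begin{proof}
A radial cut-off gives an invariant function $G_0$ equal to $f$ near $0$ and to $|v|^2$ for $|v|\geq1/2$. Its nonzero critical points form a compact subset $S$ of $\{0<|v|<1\}$. Let $\chi$ be a radial function, compactly supported in this punctured ball and equal to $1$ near $S$. The density theorem on the sphere $V\cup\{\infty\}$ gives an invariant Morse function $G_1$ on the unit ball which is $C^1$-close to $G_0$. Put $G=G_0+\chi(G_1-G_0)$. On the compact set $\operatorname{supp}\chi\setminus\operatorname{int}\{\chi=1\}$ we have $dG_0\neq0$, and hence $dG\neq 0$. So the nonzero critical points of $G$ form a compact set near which $G=G_1$.
\end{proof}

\section{A Morse inequality for isolated orbits}\label{s:perturb}

In this section we compare an isolated orbit with one that bifurcates from it.

\begin{lemma}\label{morse}
Let $K$ be $j$-isolating for $\beta$. The following holds for every $\beta'$ sufficiently $C^\infty$-close to $\beta$. If the closed $\beta'$-orbits of degree $j$ in $K$ are $\gamma^j$ and at most $k$ others, and these others are nondegenerate, then
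\[
\dim HC(\beta',\gamma^j)\leq\dim HC(\beta,\gamma^j)+3k.
\]
Equality holds if $k=0$.
\end{lemma}

\begin{proof}
Fix $J\in\J(\beta)$ and an open neighborhood of $(\beta,J)$ in which Definition~\ref{def:lch} applies. If $\beta'$ is close to $\beta$, this neighborhood contains a pair $(\beta',J')$. Choose a tube $K'\subset\operatorname{int}K$ which is disjoint from the other orbits, and so is $j$-isolating for $\beta'$. Choose regular pairs $(\beta_\nu,J_\nu)\to(\beta',J')$. For large $\nu$, the complex $(C,d)=(C(\beta_\nu,K),d)$ computes $HC(\beta,\gamma^j)$, and the complex $(C',d')=(C(\beta_\nu,K'),d')$ computes $HC(\beta',\gamma^j)$.

A nondegenerate orbit of $\beta'$ has at most one $\beta_\nu$-orbit near it. All remaining $\beta_\nu$-orbits of degree $j$ in $K$ converge to $\gamma^j$. Thus the basis of $C$ consists of the basis of $C'$ and $r\leq k$ further elements.

For large $\nu$, every cylinder in $\R\times K$ joining two generators of $C'$ stays in $\R\times K'$. Otherwise, along a subsequence, such cylinders would meet $\R\times\partial K'$ while both of their ends converge to $\gamma^j$. Lemma~\ref{small_energy} would then give a closed $\beta'$-orbit of degree $j$ in $K$ meeting $\partial K'$, and there is none.

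Hence the matrix of $d$ is that of $d'$ with $r$ rows and $r$ columns added. So $\rk d\leq\rk d'+2r$, and
\[
\dim H(C')=\dim C'-2\rk d'\leq(\dim C-r)-2\rk d+4r=\dim H(C)+3r.
\]
If $k=0$, the two complexes coincide.
\end{proof}

The case $k=0$ says that the dimension is locally constant, which gives the following.

\begin{corollary}\label{deform}
If one tube is $j$-isolating for all members of a smooth family $\{\beta_s\}_{s\in[0,1]}$, then $\dim HC(\beta_s,\gamma^j)$ does not depend on $s$.
\end{corollary}

\section{Local models}\label{s:models}

In this section we reduce the search for closed orbits of degree $j$ to the search for critical points of a function on $V_j=\ker(A^j-I)$. Only ordinary differential equations are involved.

\subsection{Geometric set-up and notation}\label{ss:setup}

Fix one of the spaces $V_j$ and call it $V$; it may be zero. Let $m$ be the order of $A|_V$. From now on $j$ is any positive integer with $V_j=V$. Then $m$ divides $j$, and $V_m=V$. Fix a Euclidean norm $|\cdot|$ on $W$ whose restriction to $V$ is $A$-invariant.

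For a $1$-form $\beta$ defined near the core, write
\[
d\beta=\omega_t+\theta_t\wedge dt,
\]
where $\omega_t$ and $\theta_t$ are a $2$-form and a $1$-form on $W$ depending on $t$. The symbol $\omega_0$ always denotes the constant form of \S~\ref{ss:tubes}. Where $\omega_t$ is nondegenerate, $\ker d\beta$ is spanned by $\partial_t+Z_t$, with $\omega_t(Z_t,\cdot)=\theta_t$. So the closed orbits of degree $j$ are the graphs of the solutions $z:[0,j]\to W$ of
\begin{equation}\label{ode}
\omega_t(z)(\dot z,\cdot)=\theta_t(z),\qquad A^jz(j)=z(0).
\end{equation}

For $v\in V$, the segment $[0,m]\times\{v\}$ closes up in $E$. Define the \emph{reduced action}
\[
f_\beta(v)=\frac1m\int_0^m\beta_{(t,v)}(\partial_t)\,dt-T.
\]
It is $A$-invariant because $\beta$ is $\tau$-invariant, and it does not depend on $j$. For a constant vector $u\in V$ we have $\theta_t(u)=\partial_u(\beta(\partial_t))-\partial_t(\beta(u))$, and $\beta|_{\R\times V}$ is $m$-periodic in $t$. Therefore
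\begin{equation}\label{average}
df_\beta(v)=\frac1j\int_0^j\theta_t(v)|_V\,dt.
\end{equation}
Finally, since $A$ is symplectic,
\begin{equation}\label{range}
\operatorname{im}(A^{-j}-I)=\{y\in W:\omega_0(y,\cdot)|_V=0\}.
\end{equation}

\subsection{Closed orbits near the core}

Below, $D$ is the derivative in $z$.

\begin{lemma}\label{orbits}
Given $j$ and $L>0$, there is $\ep>0$ with the following property. Let $U\subset W$ be an open ball centered at $0$, and suppose that $\beta$ satisfies, for $t\in[0,j]$,
\begin{align}
|\omega_t-\omega_0|\leq\ep\ \text{ and }\ |D\theta_t|&\leq\ep &&\text{on } U,\label{small}\\
|\theta_t(v)|&\leq L\,|df_\beta(v)| &&\text{for } v\in U\cap V.\label{tame}
\end{align}
Then the solutions of~\eqref{ode} in $U$ are exactly the constants $z\equiv v$ with $v\in U\cap V$ a critical point of $f_\beta$. Nondegenerate critical points give nondegenerate orbits.
\end{lemma}

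\begin{proof}
By~\eqref{tame}, critical points give constant solutions. Conversely, let $z$ be a solution in $U$. Put $e=\max|\dot z|$, and let $v\in U$ be the orthogonal projection of $z(0)$ to $V$. The constants in $O(\cdot)$ will depend only on $j$, $A$, $\omega_0$ and the norm.

We have $(A^{-j}-I)z(0)=z(j)-z(0)=O(e)$, and $A^{-j}-I$ is injective on $V^\perp$. Hence $z(t)-v=O(e)$ for all $t$. By~\eqref{ode} and~\eqref{small},
\begin{equation}\label{key}
\omega_0(\dot z,\cdot)=\theta_t(v)+O(\ep e).
\end{equation}
Restrict this to $V$ and average over $[0,j]$. The left side averages to zero by~\eqref{range}, so~\eqref{average} gives $df_\beta(v)=O(\ep e)$. Now~\eqref{tame} and~\eqref{key} give $e=O((L+1)\ep e)$. For small $\ep$ this forces $e=0$. Thus $z\equiv v$ and $df_\beta(v)=0$.

At such a solution the linearized problem is
\[
\omega_t(v)(\dot\zeta,\cdot)=D\theta_t(v)\zeta,\qquad A^j\zeta(j)=\zeta(0).
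\]
The argument above used only~\eqref{average}, \eqref{range}, \eqref{small} and~\eqref{tame}. These remain true when $\omega_t$, $\theta_t$ and $df_\beta$ are replaced by the constant form $\omega_t(v)$ and the linear maps $D\theta_t(v)$ and $D^2f_\beta(v)$. For~\eqref{tame}, take difference quotients at $v$, where both sides vanish. So every solution $\zeta$ is a constant in $\ker D^2f_\beta(v)$.
\end{proof}

\subsection{Adapted coordinates}

\begin{definition}
A $1$-form $\beta$ is \emph{adapted} if
\begin{itemize}
\item[(A1)] along the core, $\beta(\partial_t)=T$, $\omega_t=\omega_0$, $\theta_t=0$ and $D\theta_t=0$;
\item[(A2)] for some $L$, inequality~\eqref{tame} holds for $t\in[0,m]$ and all $v\in V$ near $0$.
\end{itemize}
\end{definition}

Condition (A1) makes $\beta$ a contact form near the core with $dt(R)>0$. It also gives $f_\beta=O(|v|^3)$, and it gives~\eqref{small} for any $j$ and $\ep$ once $U$ is small. By $\tau$-invariance, (A2) extends to $t\in[0,j]$ with a larger $L$.

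The form $\alpha$ satisfies (A1), because its linearized flow is the identity in the coordinates of \S~\ref{ss:tubes}, that is, $Z_t(z)=O(|z|^2)$. We now arrange (A2).

\begin{lemma}\label{coords}
There is a fiber-preserving diffeomorphism $\Psi$ between neighborhoods of the core, fixing the core and independent of $j$, such that $\Psi^*\alpha$ is adapted.
\end{lemma}

\begin{proof}
Let $\Lambda^r$ be the Banach space of $C^r$ maps $y:\R\to W$ with $A^my(t+m)=y(t)$. The shift $(\sigma y)(t)=Ay(t+1)$ preserves the product $\int_0^m\langle\cdot,\cdot\rangle_t\,dt$, and orthogonal complements in this proof refer to that product. The operator $d/dt:\Lambda^1\to\Lambda^0$ has kernel $V$. By~\eqref{range} with $j=m$, its image is the kernel of
\[
P:\Lambda^0\to V^*,\qquad Py=\frac1m\int_0^m\omega_0(y(t),\cdot)|_V\,dt.
\]
Let $Y$ be the space of the smooth loops $y_u$, $u\in V$, defined by $\langle y_u(t),\cdot\rangle_t=\omega_0(\cdot,u)$. Then $Y$ is $\sigma$-invariant and $\ker P=Y^\perp$. Hence $P|_Y$ is injective, and $(w,c)\mapsto\dot w-c$ is an isomorphism from $(\Lambda^1\cap V^\perp)\times Y$ onto $\Lambda^0$.

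By the implicit function theorem, for small $v\in V$ the equation
\begin{equation}\label{LS}
\dot w=Z_t(v+w)+c
\end{equation}
has a unique small solution $(w_v,c_v)\in(\Lambda^1\cap V^\perp)\times Y$. It depends smoothly on $v$, and it is $O(|v|^2)$ because $Z_t(z)=O(|z|^2)$. As~\eqref{LS} is a smooth differential equation, $w_v(t)$ is smooth in $(t,v)$. The equation commutes with $\sigma$, so uniqueness gives $w_{Av}=\sigma w_v$.

Let $\pi_t:W\to V$ be the $\langle\cdot,\cdot\rangle_t$-orthogonal projection, so that $\pi_{t+1}A^{-1}=A^{-1}\pi_t$. Put
\[
\Psi(t,z)=(t,\Psi_t(z)),\qquad \Psi_t(z)=z+w_{\pi_tz}(t).
\]
Then $\Psi$ commutes with $\tau$, and $\Psi_t(z)=z+O(|z|^2)$. The vector field of $\alpha'=\Psi^*\alpha$ is
\[
Z'_t=(D\Psi_t)^{-1}(Z_t\circ\Psi_t-\partial_t\Psi_t)=O(|z|^2),
\]
so $\alpha'$ satisfies (A1). For $v\in V$, equation~\eqref{LS} gives $Z_t'(v)=-D\Psi_t(v)^{-1}c_v(t)$. Using~\eqref{average} with $j=m$, we obtain for $t\in[0,m]$
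\[
\theta'_t(v)=-\omega_0(c_v(t),\cdot)+O(|v|\,\|c_v\|),\qquad df_{\alpha'}(v)=-Pc_v+O(|v|\,\|c_v\|).
\]
Since $P$ is injective on the finite-dimensional space $Y$, the second formula gives $\|c_v\|=O(|df_{\alpha'}(v)|)$ for small $v$. The first then gives (A2).
\end{proof}

\subsection{The model forms}\label{ss:models}

Let $\lambda_0=\frac12\omega_0(z,\cdot)$, an $A$-invariant primitive of $\omega_0$. To an $A$-invariant function $g$ on $V$ we associate the $\tau$-invariant form
\[
\alpha_g=\lambda_0+\big(T+g(\pi_tz)\big)\,dt.
\]
For this form
\[
\omega_t=\omega_0,\qquad\theta_t(z)=dg(\pi_tz)\circ\pi_t,\qquad f_{\alpha_g}=g.
\]
So~\eqref{tame} holds with $L_j=\max_{t\in[0,j]}|\pi_t|+1$, a constant independent of $g$. If $g=O(|v|^3)$, then $\alpha_g$ is adapted.

\section{Estimating local contact homology}\label{s:estimate}

We keep the notation of \S~\ref{ss:setup}. Theorem~\ref{main} will follow from the next statement.

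\begin{proposition}\label{bound}
If $\gamma^m$ is isolated, then there is an integer $k$ such that $\dim HC(\alpha,\gamma^j)\leq3k+1$ for every $j$ with $V_j=V$.
\end{proposition}

\subsection{A flat minimum and its perturbations}

By Lemma~\ref{coords} we may assume that $\alpha$ is adapted. Put $f=f_\alpha$. By (A2), each critical point $v$ of $f$ near $0$ gives a closed orbit $z\equiv v$ of degree $m$. Since $\gamma^m$ is isolated, $0$ is an isolated critical point of $f$. Let $G$ be the $A$-invariant extension given by Lemma~\ref{extension}, and let $k$ be its number of nonzero critical points. None of these choices involves $j$.

Let $\rho(s)=e^{-1/s}$ for $s>0$ and $\rho(s)=0$ for $s\leq0$. For $0<\delta\leq1$ define the invariant functions
\[
F_0(v)=\rho(|v|^2),\qquad F_\delta(v)=\rho(|v|^2-\delta^2)+e^{-1/\delta}\,G(v/\delta).
\]
They have the following properties.
\begin{itemize}
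\item[(a)] Near $0$ we have $F_\delta(v)=e^{-1/\delta}f(v/\delta)$.
\item[(b)] $F_\delta$ has exactly $k$ nonzero critical points, all nondegenerate.
\item[(c)] $F_\delta\to F_0$ in $C^\infty_{\rm loc}$ as $\delta\to0$.
\end{itemize}
Indeed, the first term of $F_\delta$ vanishes for $|v|\leq\delta$, while for $|v|\geq\delta$ the function $F_\delta$ depends only on $|v|^2$ and has positive derivative in that variable. This gives (a) and (b). Property (c) holds because $G(v)-|v|^2$ has compact support and $\delta^{-r}e^{-1/\delta}\to0$ for every $r$.

\subsection{Proof of Proposition~\ref{bound}}

Fix $j$ with $V_j=V$.

\subsubsection{Step 1: deforming to the model}

We claim that, for every $\delta\in(0,1]$,
\begin{equation}\label{step1}
\dim HC(\alpha,\gamma^j)=\dim HC(\alpha_f,\gamma^j)=\dim HC(\alpha_{F_\delta},\gamma^j).
\end{equation}
Consider, for $s\in[0,1]$, the two families
\[
(1-s)\alpha+s\alpha_f\qquad\text{and}\qquad\alpha_{g_s},\quad g_s(v)=e^{-s/\delta}f(\delta^{-s}v).
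\]
The first joins $\alpha$ to $\alpha_f$. By (a), the second joins $\alpha_f$ to the germ of $\alpha_{F_\delta}$. All members satisfy (A1).

In the first family the reduced action is always $f$, and $\theta_t$ is affine in $s$. So~\eqref{tame} passes from the endpoints to the whole family. In the second family~\eqref{tame} holds by \S~\ref{ss:models}. Thus Lemma~\ref{orbits} applies to all these forms on one small ball $U$. After shrinking $U$, none of the functions $f$, $g_s$ has a nonzero critical point in $U$. Any sufficiently thin tube is then $j$-isolating for both families, and Corollary~\ref{deform} gives~\eqref{step1}.

\subsubsection{Step 2: counting orbits}

Let $\ep$ be given by Lemma~\ref{orbits} for $j$ and $L_j$. Choose a ball $U$ on which $\alpha_{F_0}$ satisfies~\eqref{small} with $\ep/2$ in place of $\ep$. Choose a thin tube $K$ whose lift over $[0,j]$ lies in $[0,j]\times U$. For every invariant $g$ close to $F_0$ in $C^\infty_{\rm loc}$, Lemma~\ref{orbits} applies to $\alpha_g$ on $U$. So each closed $\alpha_g$-orbit of degree $j$ in $K$ comes from a critical point of $g$, and is nondegenerate if that point is. We use this three times.

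First take $g=F_0$. Its only critical point is $0$, so $K$ is $j$-isolating for $\alpha_{F_0}$.

Next take $g=F_0+\eta|v|^2$ with $\eta>0$ small. There is a single orbit, and it is nondegenerate. Regular pairs near this form therefore give a complex with at most one generator. By Definition~\ref{def:lch},
\[
\dim HC(\alpha_{F_0},\gamma^j)\leq1.
\]

Finally take $g=F_\delta$ with $\delta$ small, as (c) allows. By (b), the orbits are $\gamma^j$ and at most $k$ others, and these others are nondegenerate. Lemma~\ref{morse} gives
\[
\dim HC(\alpha_{F_\delta},\gamma^j)\leq\dim HC(\alpha_{F_0},\gamma^j)+3k\leq3k+1.
\]
Together with~\eqref{step1}, this proves the proposition. \qed

\subsection{Proof of Theorem~\ref{main}}\label{ss:proof}

Write $\gamma=\gamma_0^p$ with $\gamma_0$ prime. If closed orbits accumulated on $\gamma_0^j$, their $p$-th iterates would accumulate on $\gamma^j$. So all iterates of $\gamma_0$ are isolated, and we may assume that $\gamma$ is prime.

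The polynomial $X^j-1$ has simple roots. Hence the complexification of $V_j$ is the sum of the eigenspaces $\ker(A-\lambda I)$ with $\lambda^j=1$, and only finitely many spaces $V_j$ occur. Proposition~\ref{bound} assigns an integer $k$ to each of them. If $k_0$ is the largest of these integers, then $B=3k_0+2$ has the required property. \qed

\begin{remark}\label{rmk:cover}
We applied the transversality hypothesis to the auxiliary forms as well as to $\alpha$. The proof is unchanged if all forms are pulled back to the $j$-fold cover of the tube, where the relevant orbits are exactly the solutions of~\eqref{ode}. These orbits go once around the cover, so the cylinders joining them are somewhere injective and transversality is classical. The lifted orbit thus satisfies the same bound $3k+1$. A reader who prefers to assume transversality only for perturbations of $\alpha$ can combine this with~\cite[Section~6]{HM}, where the local complex is identified with a direct summand of the lifted one. This remark is not used above.
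\end{remark}

\appendix

\section{Cylinders with small energy}\label{app}

The argument below is that of~\cite{Ho}. We write it out because the limiting form may be degenerate.

\begin{lemma}\label{small_energy}
Let $(\beta_\nu,J_\nu)\to(\beta,J)$ in $C^\infty$ near a tube $K$. Let $u_\nu=(a_\nu,y_\nu):\R\times\R/\Z\to\R\times K$ be finite-energy $J_\nu$-holomorphic cylinders, positively and negatively asymptotic to nondegenerate orbits of degree $j$ with periods $T_\nu^+$ and $T_\nu^-$. If $T_\nu^+-T_\nu^-\to0$, then every limit $q$ of points $q_\nu\in y_\nu(\R\times\R/\Z)$ lies on a closed $\beta$-orbit of degree $j$ in $K$.
\end{lemma}

\begin{proof}
By Stokes' theorem, $\int y_\nu^*d\beta_\nu=T_\nu^+-T_\nu^-\to0$. Also, the Hofer energy $\sup_\varphi\int u_\nu^*d(\varphi(a)\beta_\nu)$, taken over nondecreasing $\varphi:\R\to[0,1]$, is at most $T_\nu^+$. These periods are bounded because $dt(R)>0$ on $K$. All the integrands are nonnegative. So any $C^\infty_{\rm loc}$-limit $u=(a,y)$ of reparametrized and $\R$-translated copies of the $u_\nu$ has finite energy and satisfies $y^*d\beta=0$.

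A $J$-holomorphic map $u=(a,y)$ on $\C$ with $y^*d\beta=0$ is tangent to the foliation spanned by $\partial_a$ and the Reeb vector field. Hence $u=(\operatorname{Re}H,\,x(\operatorname{Im}H))$ for a Reeb trajectory $x$ and an entire function $H$. If $du$ is bounded, Liouville's theorem gives $H(\zeta)=c\zeta+b$.

Suppose that the gradients of the $u_\nu$ were not uniformly bounded. Rescaling at points where $|du_\nu|$ is nearly maximal would produce a plane of this form with $c\neq0$. Such a plane has infinite energy, which is a contradiction.

Now translate so that $u_\nu(0,0)=(0,q_\nu)$. By elliptic estimates, a subsequence converges in $C^\infty_{\rm loc}$ to a cylinder in $\R\times K$. Its lift to $\C$ has the form above and has period $i$. Thus $c$ is real, and $s\mapsto x(cs+\operatorname{Im}b)$, $s\in\R/\Z$, is a loop of degree $j$ through $q$. Since $dt(R)>0$ we have $c>0$, so this loop is the required orbit.
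\end{proof}

\end{document}
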